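\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator*{\wlim}{w-lim}

\begin{document}

\title{Firmly nonexpansive mappings: fixed points without uniform convexity and exact rates of asymptotic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

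\begin{abstract}
We prove that a $\lambda$-firmly nonexpansive selfmapping of a finite union of closed convex subsets of any reflexive Banach space has a fixed point if its orbits are bounded. The same holds in $W$-hyperbolic spaces under Kirk's hypotheses of compactness and normal structure. We also determine, for every $n$ and $\lambda$, the largest possible value of $d(T^nx,T^{n+1}x)$ in $W$-hyperbolic spaces and in CAT(0) spaces. In particular, the rate of asymptotic regularity is quadratic in every $W$-hyperbolic space.\\[1mm]
\noindent{\em MSC:} Primary: 47H09, 47H10; Secondary: 46B10, 53C22.\\[1mm]
\noindent{\em Keywords:} firmly nonexpansive mappings, nonconvex domains, reflexive spaces, geodesic spaces, Picard iterates, asymptotic regularity, optimal bounds.
\end{abstract}

\section{Introduction}

Let $C$ be a subset of a real Banach space and $\lambda\in(0,1)$. A mapping $T:C\to C$ is {\em $\lambda$-firmly nonexpansive} if
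\[
\|Tx-Ty\|\le\|(1-\lambda)(x-y)+\lambda(Tx-Ty)\|\quad\text{for all }x,y\in C,
\]
and {\em firmly nonexpansive}, in the sense of Bruck \cite{Bru}, if this holds for every $\lambda$. Resolvents of accretive operators are the standard examples. Ariza-Ruiz, Leu\c stean and L\'opez-Acedo \cite{ALL} studied these mappings in $W$-hyperbolic spaces. Their main results concern fixed points and the behaviour of the Picard iterates.

\medskip
Smarzewski \cite{Sma} discovered that $\lambda$-firmly nonexpansive mappings have fixed points on finite unions of bounded closed convex sets in uniformly convex Banach spaces. Theorem 4.1 of \cite{ALL} extends this to complete $UCW$-hyperbolic spaces, with only the orbits assumed bounded. Du, Huang and Yen \cite{DHY} treated weakly compact pieces in spaces that are uniformly convex in every direction, and Kaczor \cite{Kac} treated pairwise disjoint pieces having the fixed point property. For a single bounded closed convex set, a recent preprint of OpenAI \cite{OAI} shows that reflexivity is enough. That theorem does not apply to a union of overlapping sets, since $T$ need not leave any piece invariant and is not defined on the convex hull.

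\medskip
As for the iterates, Theorem 5.1 of \cite{ALL} extends the result of Reich and Shafrir \cite{RS} that $d(T^nx,T^{n+1}x)$ tends to the minimal displacement of $T$. Theorem 7.1 of \cite{ALL} gives a rate of asymptotic regularity in terms of a modulus of uniform convexity, which is quadratic in CAT(0) spaces. Without uniform convexity, the best rate we know of is the exponential one of Nicolae \cite{Nic}. Much more is known for Krasnoselski--Mann iterations, where quadratic rates hold in normed spaces \cite{BB,CSV} and CAT(0) spaces \cite{FC}, and sharp bounds are known in normed spaces \cite{BC}. In Hilbert spaces, exact bounds were found by Gu and Yang \cite{GY} for resolvents and by Lieder \cite{Lie} for averaged mappings.

\medskip
{\em Our aim is to remove uniform convexity from the fixed point theorem and from the rate of \cite{ALL}, and to make the rate exact.}

\medskip
Sections \ref{s:spaces} and \ref{s:firm} contain preliminaries. In Section \ref{s:fpt} we prove the fixed point theorem for finite unions in all reflexive Banach spaces, and in $W$-hyperbolic spaces with compactness and normal structure. The reflexive case does not use the theorem of \cite{OAI}, but it builds on the ideas of its proof, as we explain there.

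Section \ref{s:picard} gives the exact quantitative form of the Reich--Shafrir theorem. For $\lambda\ge1/2$ it states that, in every $W$-hyperbolic space and for all $x,y\in C$,
\[
d(T^nx,T^{n+1}x)\le d(y,Ty)+\frac{2}{4^n}\binom{2n}{n}\,d(x,y).
\]
One mapping, defined on a whole Banach space, gives equality for all $n$ at once. In Section \ref{s:cat} we find the exact bound for CAT(0) spaces, and show that it is attained in the Euclidean plane.

\section{Geodesic spaces and Banach spaces - basic facts}\label{s:spaces}

A {\em $W$-hyperbolic space} \cite{Koh} is a metric space $(X,d)$ with a mapping $W:X^2\times[0,1]\to X$ such that
\begin{itemize}
\item[(W1)] $d(z,W(x,y,t))\le(1-t)d(z,x)+td(z,y)$,
\item[(W2)] $d(W(x,y,t),W(x,y,t'))=|t-t'|d(x,y)$,
\item[(W3)] $W(x,y,t)=W(y,x,1-t)$,
\item[(W4)] $d(W(x,z,t),W(y,w,t))\le(1-t)d(x,y)+td(z,w)$.
\end{itemize}
We write $(1-t)x\oplus ty$ for $W(x,y,t)$, and convexity of sets refers to $W$. Closed balls are denoted by $B(x,r)$. Convex subsets of normed spaces and CAT(0) spaces are examples.

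A closed convex set $C$ has {\em property (R)} if every family of bounded closed convex subsets of $C$ with the finite intersection property has nonempty intersection. Weakly compact convex sets and closed convex subsets of reflexive spaces have this property. The set $C$ has {\em normal structure} if every bounded closed convex $K\subseteq C$ with more than one point contains a point $z$ with $\sup_{y\in K}d(z,y)<\diam K$.

The space is {\em $UCW$-hyperbolic} if there is $\eta:(0,\infty)\times(0,2]\to(0,1]$, nonincreasing in the first variable, such that $d(x,a),d(y,a)\le r$ and $d(x,y)\ge\eps r$ imply $d(\frac12x\oplus\frac12y,a)\le(1-\eta(r,\eps))r$. The next lemma is standard; compare \cite{KL}.

\begin{lemma}\label{l:ucw}
Complete $UCW$-hyperbolic spaces have property (R) and normal structure.
\end{lemma}
\begin{proof}
For normal structure, take the midpoint of two points of $K$ at distance at least $\frac12\diam K$.

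For (R), let $(A_i)$ be a downward directed family of nonempty bounded closed convex sets. Fix $a\in X$ and put $r=\sup_i\dist(a,A_i)<\infty$. If $r=0$, then $a\in\bigcap A_i$. Otherwise consider the nonempty closed sets $A_i\cap B(a,r+\delta)$, $0<\delta<1$. If such a set contains two points at distance at least $\eps(r+1)$, their midpoint shows that $\dist(a,A_i)\le(1-\eta(r+1,\eps))(r+\delta)$. This fails for small $\delta$ and suitable $i$. The sets therefore form a Cauchy filter base, whose limit lies in $\bigcap A_i$.
\end{proof}

In a CAT(0) space \cite{BH} one has
\begin{equation}\label{e:cn}
d(z,(1-t)x\oplus ty)^2\le(1-t)d(z,x)^2+td(z,y)^2-t(1-t)d(x,y)^2.
\end{equation}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2>0$ with $\alpha_1+\alpha_2=\beta_1+\beta_2$. Expanding by \eqref{e:cn} the squared distance between the weighted means of $u_1,u_2$ and of $v_1,v_2$, we get
\begin{equation}\label{e:quad}
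\alpha_1\alpha_2\,d(u_1,u_2)^2+\beta_1\beta_2\,d(v_1,v_2)^2\le\sum_{i,j=1}^2\alpha_i\beta_j\,d(u_i,v_j)^2 .
\end{equation}

For a Banach space $X$ and a free ultrafilter $\cU$ on $\N$, the {\em ultrapower} $\wt X$ consists of the bounded sequences in $X$, with $\|(x_j)\|=\lim_\cU\|x_j\|$, modulo those of norm zero. It contains $X$ as the constant sequences. If $S\subseteq X$ is bounded and nonempty, the classes of sequences in $S$ form a closed set $\wt S$, and $\dist((x_j),\wt S)=\lim_\cU\dist(x_j,S)$. If $X$ is reflexive, the weak limit along $\cU$ is a linear projection $Q:\wt X\to X$ of norm one.

We shall also use the following theorem of Namioka \cite{Nam}: {\em every nonempty weakly compact subset of a Banach space has nonempty relatively weakly open subsets of arbitrarily small norm diameter.}

\section{Two lemmas on firmly nonexpansive mappings}\label{s:firm}

Let $C$ be a subset of a $W$-hyperbolic space. As in \cite{ALL}, $T:C\to C$ is {\em $\lambda$-firmly nonexpansive} if
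\[
d(Tx,Ty)\le d\big((1-\lambda)x\oplus\lambda Tx,(1-\lambda)y\oplus\lambda Ty\big)\quad\text{for all }x,y\in C.
\]
By (W4), $T$ is then nonexpansive. Throughout the paper,
\[
q=\min\{\lambda,1/2\}.
\]
The inequality below is proved in \cite[Section 5]{ALL} with $\lambda/(1+\lambda)$ in place of $q$. The improvement comes from an argument of Basso \cite[Lemma 3.1]{Bas}.

\begin{lemma}\label{l:basic}
If $T$ is $\lambda$-firmly nonexpansive, then for all $x,y\in C$,
\begin{equation}\label{e:basic}
d(Tx,Ty)\le(1-2q)d(x,y)+q\big(d(Tx,y)+d(x,Ty)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $t\le1/2$. Passing through $W(x,y,t)$ and $W(y,x,t)$ and using (W2)--(W4), we get
\[
d(W(x,x',t),W(y,y',t))\le td(x',y)+(1-2t)d(x,y)+td(x,y').
\]
For $\lambda\le1/2$ take $t=\lambda$, $x'=Tx$, $y'=Ty$. For $\lambda>1/2$ take $t=1-\lambda$ and the pairs $(Tx,x)$, $(Ty,y)$. This gives $d(Tx,Ty)\le(2\lambda-1)d(Tx,Ty)+(1-\lambda)(d(Tx,y)+d(x,Ty))$, which is \eqref{e:basic}.
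\end{proof}

\begin{lemma}\label{l:implicit}
Let $E$ be a Banach space and $S:E\to E$ be nonexpansive. The equation $Tx=S((1-\lambda)x+\lambda Tx)$ defines a unique mapping $T:E\to E$, and $T$ is $\lambda$-firmly nonexpansive.
\end{lemma}
\begin{proof}
The mapping $z\mapsto S((1-\lambda)x+\lambda z)$ is a contraction. The required inequality is the nonexpansiveness of $S$.
\end{proof}

\section{Fixed points on finite unions of convex sets}\label{s:fpt}

\begin{theorem}\label{t:fpt}
Let $X$ be a $W$-hyperbolic space, $C=\bigcup_{l=1}^pC_l$ with $C_l$ nonempty, closed and convex, and $T:C\to C$ be $\lambda$-firmly nonexpansive for some $\lambda\in(0,1)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $X$ is a reflexive Banach space;
\item[(b)] every $C_l$ has property (R) and normal structure.
\end{enumerate}
Then $T$ has a fixed point if and only if it has a bounded orbit.
\end{theorem}

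By Lemma \ref{l:ucw}, case (b) contains \cite[Theorem 4.1]{ALL}. It also contains the fixed point theorem of \cite{DHY} for $\lambda$-firmly nonexpansive mappings, because uniform convexity in every direction implies normal structure.

Every nonexpansive selfmapping of a closed convex set in a Banach space has the same fixed points as some firmly nonexpansive one \cite{Bru}. Hence case (a) with $p=1$ yields the theorem of \cite{OAI}. For the same reason, Alspach's fixed point free mapping of a weakly compact convex subset of $L_1$ \cite{Als} shows that property (R) alone is not sufficient.

\subsection{Minimal sets and the proof of case (b)}

Only the ``if'' part needs proof. Let $(T^nx)$ be bounded. Let $\cA$ be the family of bounded closed convex sets $A\subseteq X$ with $C\cap A\neq\emptyset$ and $T(C\cap A)\subseteq A$. It contains $\{a\mid\limsup_n d(a,T^nx)\le R\}$ for large $R$. Given a chain in $\cA$, some $C_l$ meets all its members, so by (R) its intersection belongs to $\cA$. Fix a minimal $A\in\cA$, and put
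\[
K=C\cap A,\qquad K_l=C_l\cap A,
\]
discarding the empty $K_l$. It suffices to show that $\diam K=0$. Theorem \ref{t:upper}, whose proof is independent of this section, gives
\begin{equation}\label{e:uar}
\sup_{z\in K}d(T^nz,T^{n+1}z)\longrightarrow0 .
\end{equation}

The minimal set method is Kirk's \cite{Kir}. The lemma of Goebel \cite{Goe} and Karlovitz \cite{Kar} remains true for the nonconvex set $K$.

\begin{lemma}\label{l:gk}
If $y_n\in K$ and $d(y_n,Ty_n)\to0$, then $d(y_n,z)\to\diam K$ for all $z\in K$.
\end{lemma}
\begin{proof}
Let $\cU$ be any free ultrafilter and $r(z)=\lim_\cU d(y_n,z)$. This function is convex and continuous, and $r(Tz)\le r(z)$ on $K$. For $z\in K$, the set $A\cap\{r\le r(z)\}$ belongs to $\cA$ and so equals $A$. Thus $r$ has a constant value $r_0\le\diam K$ on $K$. We must show that $\diam K\le r_0$.

Some $K_l$ contains $y_n$ for $\cU$-almost all $n$. The sets $K_l\cap B(z,r_0+\eps)$, with $z\in K$ and $\eps>0$, then have the finite intersection property. So $A'=A\cap\bigcap_{z\in K}B(z,r_0)$ meets $C$. If $a\in C\cap A'$, then $T(K)\subseteq B(Ta,r_0)$. Hence $A\cap B(Ta,r_0)$ belongs to $\cA$ and equals $A$, which gives $Ta\in A'$. Therefore $A'\in\cA$, so $A'=A$ and $\diam K\le r_0$.
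\end{proof}

To prove case (b), take an orbit in $K$ and a subsequence of it lying in one $K_l$. By \eqref{e:uar} and Lemma \ref{l:gk}, $\sup_{y\in K_l}d(z,y)=\diam K\ge\diam K_l$ for all $z\in K_l$. Normal structure forces $K_l$ to be a point, and then $\diam K=0$.\qed

\subsection{Proof of case (a)}

Suppose that $\diam K>0$, and rescale so that $\diam K=1$. The set $K$ is weakly compact. Let $B^*$ be the closed unit ball of $X^*$, with the weak topology.

The following strategy is taken from \cite{OAI}. One represents a point by convex combinations of approximate fixed points, moves towards these one at a time, and uses norming functionals to detect the resulting increments at all scales. The obstacle here is that the convex combinations may leave $K$. We deal with it by working near one fixed point in an ultrapower, by passing to weak limits of mappings (Lemma \ref{l:test}), and by using the most accurate approximate fixed points first (Steps 2 and 3 in the proof of Proposition \ref{p:step}).

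\begin{lemma}\label{l:detect}
Let $E\subseteq K_l$ be finite and nonempty, and $\delta>0$. For all large $n$ and every $y\in T^n(K)$ there is $f\in B^*$ with $1-\delta\le f(y-z)\le1$ for all $z\in E$.
\end{lemma}
\begin{proof}
The mean $\bar z$ of $E$ lies in $K$. By \eqref{e:uar} and Lemma \ref{l:gk}, $\|y-\bar z\|\ge1-\delta/|E|$ for large $n$, uniformly in $y\in T^n(K)$. Let $f\in B^*$ norm $y-\bar z$. The numbers $f(y-z)$, $z\in E$, are at most $1$ and have mean at least $1-\delta/|E|$.
\end{proof}

\paragraph{Localization.}
In an ultrapower $\wt X$, the set $\wt K=\bigcup_l\wt K_l$ has diameter $1$. The mapping $T$ acts on it coordinatewise, is nonexpansive and satisfies \eqref{e:uar} there. It has fixed points in $\wt K$, for instance the class of any orbit in $K$. For $h\in\wt K$ put $J(h)=\{l\mid h\in\wt K_l\}$.

Choose a fixed point $o\in\wt K$ for which $J=J(o)$ has the fewest elements. Choose $s\in(0,1)$ such that $B(o,s)$ meets no $\wt K_l$ with $l\notin J$. Put
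\[
L_l=\wt K_l\cap B(o,s)\quad(l\in J),\qquad L=\wt K\cap B(o,s)=\bigcup_{l\in J}L_l,\qquad\theta(h)=\max_{l\in J}\dist(h,L_l).
\]
Each $L_l$ is convex and contains $o$, and $T(L)\subseteq L$. The function $\theta$ is convex and $1$-Lipschitz.

\begin{lemma}\label{l:thin}
$\sup_{h\in L}\theta(T^nh)\to0$.
\end{lemma}
\begin{proof}
For $h\in L$ and $l\in J$ we have $\dist(h,L_l)\le2\dist(h,\wt K_l)$, as one sees by moving a point of $\wt K_l$ towards $o$ until it enters $B(o,s)$. So if the lemma fails, there are $l\in J$, $\eps>0$ and $h_m\in L$ with $\|h_m-Th_m\|<1/m$ and $\dist(h_m,\wt K_l)>\eps$.

Represent $o$ and $h_m$ by sequences $(o_j)$ and $(h_{m,j})_j$ in $K$. The set $N_m$ of all $j\ge m$ with
\[
\|h_{m,j}-o_j\|<s+1/m,\qquad\|h_{m,j}-Th_{m,j}\|<1/m,\qquad\dist(h_{m,j},K_l)>\eps
\]
belongs to $\cU$. Let $m(j)$ be the largest $m$ with $j\in N_m$, or $1$ if there is none. Then $h=(h_{m(j),j})_j$ is a fixed point in $L\setminus\wt K_l$. Thus $J(h)\subseteq J\setminus\{l\}$, contrary to the choice of $o$.
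\end{proof}

\begin{lemma}\label{l:D}
There is a nonempty set $D\subseteq K$ such that every $x\in D$ satisfies $\dist(x,L)\le1-s$ and lies, for every $m$, in the weak closure of $\bigcup_{n\ge m}T^n(D)$.
\end{lemma}
\begin{proof}
For nonempty $S\subseteq K$, let $\Gamma(S)$ be the intersection over $m$ of the weak closures of $\bigcup_{n\ge m}T^n(S)$. It is a nonempty weakly compact subset of $K$, and it increases with $S$.

Fix $l\in J$ and let $D_0=\{x\in K\mid\dist(x,L_l)\le1-s\}$. The function $\dist(\cdot,L_l)$ is weakly lower semicontinuous, so $D_0$ is weakly compact. It contains $K_l$, since $(1-s)o+sx\in L_l$ for $x\in K_l$. For $x\in D_0$ we have $\dist(T^nx,L_l)\le1-s+\sup_{h\in L}\theta(T^nh)$. By Lemma \ref{l:thin}, $\Gamma(D_0)\subseteq D_0$.

Zorn's lemma gives a minimal nonempty weakly compact $D\subseteq D_0$ with $\Gamma(D)\subseteq D$. Since $\Gamma(\Gamma(D))\subseteq\Gamma(D)$, minimality gives $\Gamma(D)=D$.
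\end{proof}

\paragraph{Test mappings.}
We call $\Phi:L\to K$ a {\em test mapping of weight} $w\in(0,1]$ if there is $\kappa\ge0$ such that, for all $h,h'\in L$ and $y\in K$,
\begin{align}
\|\Phi(h)-\Phi(h')\|&\le w\|h-h'\|,\label{e:T1}\\
\|y-\Phi(h)\|&\le1-w+w\|y-h\|+\kappa\|y-Ty\|.\label{e:T2}
\end{align}
The projection $Q$, restricted to $L$, is a test mapping of weight $1$.

\begin{lemma}\label{l:test}
Let $\Phi$ be a test mapping of weight $w$, and $\mu\in(0,1)$.
\begin{enumerate}
\item[(i)] $\Phi\circ T^n$ is a test mapping of weight $w$.
\item[(ii)] Let $h_\nu\in L$ and $h_\nu^l\in L_l$, $l\in J$, be families with $\|h_\nu^l-h_\nu\|\to0$ along some ultrafilter on the index set. Taking limits along it, the formula
\[
\overline\Phi(h)=\wlim_\nu\Phi\big((1-\mu)h_\nu^l+\mu h\big),\qquad h\in L_l,
\]
defines a test mapping of weight $\mu w$. In particular, $h\mapsto\Phi((1-\mu)o+\mu h)$ is a test mapping of weight $\mu w$.
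\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use $\|y-T^nh\|\le\|y-h\|+n\|y-Ty\|$.

(ii) The argument of $\Phi$ lies in $L_l$, and the limit lies in $K$. For $h\in L_l$ and $h'\in L_{l'}$, the corresponding limits are at distance at most
\[
w\lim_\nu\|(1-\mu)(h_\nu^l-h_\nu^{l'})+\mu(h-h')\|=\mu w\|h-h'\|.
\]
So $\overline\Phi$ is well defined and satisfies \eqref{e:T1}. Since $\|y-(1-\mu)h^l_\nu-\mu h\|\le1-\mu+\mu\|y-h\|$, weak lower semicontinuity of the norm gives \eqref{e:T2} with the same $\kappa$.
\end{proof}

Choose a test mapping $\Phi_0$ for which $I=J(\Phi_0(o))$ has the fewest elements. Let $B_0\subseteq X$ be a closed ball of positive radius around $\Phi_0(o)$ that meets no $K_l$ with $l\notin I$. A test mapping is {\em admissible} if its values lie in $B_0$. For small $\mu$, the mapping $h\mapsto\Phi_0((1-\mu)o+\mu h)$ is admissible. Both operations of Lemma \ref{l:test} preserve admissibility. By the choice of $I$, every admissible $\Phi$ satisfies
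\begin{equation}\label{e:adm}
\Phi(L)\subseteq\bigcup_{l\in I}K_l,\qquad\Phi(o)\in\bigcap_{l\in I}K_l .
\end{equation}

Let $F\in X^*$ and $t\in\R$. We say that $(F,t)$ is {\em controlled} if, for every admissible $\Phi$ of weight $w$, every $x\in D$ and every $\delta>0$, there is $h\in L$ with
\[
\|h-x\|\le1-s+\delta\quad\text{and}\quad F(\Phi(h)-\Phi(o))\le tsw+\delta .
\]

\begin{proposition}\label{p:step}
Let $l\in I$ and let $U$ be a finite subset of $\spn(K_l-K_l)$. Suppose that $(F+f,t+1)$ is controlled for every $f\in B^*$ with $|f|\le1/4$ on $U$. Then $(F,t)$ is controlled.
\end{proposition}
\begin{proof}
Fix $x\in D$. Call $P\subseteq X$ {\em reachable} if, for every admissible $\Phi$ of weight $w$ and every $\delta>0$, there are $a\in P$ and $h\in L$ with
\begin{equation}\label{e:reach}
\theta(h)\le\delta,\qquad\|h-x-a\|\le1-s+\delta,\qquad F(\Phi(h)-\Phi(o))\le tsw+\delta .
\end{equation}
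It suffices to prove that $B(0,2\eps)$ is reachable for every $\eps>0$. Below, $V$ denotes a convex weak neighbourhood of $0$ in $X$.

\medskip\noindent{\bf Step 1.} {\em Every set $V\cap B(0,1)$ is reachable.}

Let $\Phi$ be admissible, with constants $w,\kappa$. By \eqref{e:adm} there is a finite $E\subseteq K_l$ with $\Phi(o)\in E$ and $U\subseteq\spn(E-E)$. Take $\delta>0$ so small that $|f|\le\delta$ on $E-E$ implies $|f|\le1/4$ on $U$.

By Lemma \ref{l:D} there are $x'\in D$ and arbitrarily large $n$ such that $y=T^nx'\in x+V$. We take $n$ so large that $\kappa\|y-Ty\|\le\delta$, that $\theta\le\delta$ on $T^n(L)$, and that Lemma \ref{l:detect} provides $f$ for $y$, $E$ and $\delta$. Then $|f|\le1/4$ on $U$, so $(F+f,t+1)$ is controlled.

Apply this to $\Phi\circ T^n$, $x'$ and $\delta$. We obtain a point $h'\in L$, and $h=T^nh'$ satisfies
\[
\theta(h)\le\delta,\qquad\|h-y\|\le1-s+\delta,\qquad(F+f)(\Phi(h)-\Phi(o))\le(t+1)sw+\delta,
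\]
because $T^no=o$. By \eqref{e:T2}, $\|y-\Phi(h)\|\le1-sw+2\delta$. Hence
\[
f(\Phi(h)-\Phi(o))=f(y-\Phi(o))-f(y-\Phi(h))\ge sw-3\delta .
\]
Subtracting, we get \eqref{e:reach} with $a=y-x$ and with $4\delta$ in place of $\delta$.

\medskip\noindent{\bf Step 2.} {\em Let $\cF$ be a downward directed family of reachable sets, $P$ be reachable and $\mu\in(0,1)$. For each $a\in P$ let $P_a\in\cF$ be given. Then $\{\mu a+(1-\mu)a'\mid a\in P,\ a'\in P_a\}$ is reachable.}

Let $\Phi$ be admissible of weight $w$, and $\delta>0$. The mapping $\Phi'(h)=\Phi((1-\mu)h+\mu o)$ is admissible of weight $(1-\mu)w$. For each $\nu=(P',\delta')\in\cF\times(0,1)$, choose $a_\nu\in P'$ and $h_\nu\in L$ satisfying \eqref{e:reach} for $\Phi'$ and $\delta'$. Direct the indices by decreasing $P'$ and $\delta'$, and fix an ultrafilter containing all tails.

Since $\theta(h_\nu)\to0$, there are $h_\nu^k\in L_k$, $k\in J$, with $\|h_\nu^k-h_\nu\|\to0$. Let $\overline\Phi$ be the admissible mapping of weight $\mu w$ given by Lemma \ref{l:test}(ii). By \eqref{e:T1}, $\overline\Phi(o)=\wlim_\nu\Phi'(h_\nu)$. As $\Phi'(o)=\Phi(o)$, it follows that
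\[
F(\overline\Phi(o)-\Phi(o))\le ts(1-\mu)w .
\]
Now choose $a\in P$ and $h\in L$ satisfying \eqref{e:reach} for $\overline\Phi$ and $\delta/2$. Let $h\in L_k$, and put $\hat h_\nu=(1-\mu)h_\nu^k+\mu h\in L_k$. Along the ultrafilter,
\begin{gather*}
\lim_\nu F(\Phi(\hat h_\nu)-\Phi(o))=F(\overline\Phi(h)-\overline\Phi(o))+F(\overline\Phi(o)-\Phi(o))\le tsw+\delta/2,\\
\lim_\nu\theta(\hat h_\nu)\le\delta/2,\qquad\lim_\nu\|\hat h_\nu-x-\mu a-(1-\mu)a_\nu\|\le1-s+\delta/2 .
\end{gather*}
Moreover $a_\nu\in P_a$ eventually. So for a suitable $\nu$, the points $\mu a+(1-\mu)a_\nu$ and $\hat h_\nu$ satisfy \eqref{e:reach}.

\medskip\noindent{\bf Step 3.} {\em $B(0,2\eps)$ is reachable.}

For compact $Z\subseteq B^*$ and $r>0$ put
\[
P(Z,V,r)=\{a\in V\cap B(0,1)\mid |g(a)|\le r\text{ for all }g\in Z\}.
\]
Call an open subset $O$ of $B^*$ {\em good} if $P(Z,V,r)$ is reachable for all compact $Z\subseteq O$, all $V$ and all $r>\eps$. The empty set is good by Step 1. The union of a chain of good sets is good, by compactness of $Z$. Let $O$ be a maximal good set. It is enough to show that $O=B^*$.

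Suppose not. By Namioka's theorem there is an open $G\subseteq B^*$ such that $G\setminus O$ is nonempty and has norm diameter at most $\eps$. Fix $g_0\in G\setminus O$, a compact $Z\subseteq O\cup G$ and $r>\eps$. Let $\cF_n$ be the downward directed family of the sets
\[
P_n(Z',V)=P(Z',V,r)\cap P(Z,V,r+1/n),
\]
where $Z'\subseteq O$ is compact and $V$ is arbitrary. We prove by induction on $n$ that all these sets are reachable. For $n=1$ this holds because $P_1(Z',V)=P(Z',V,r)$.

Assume it for $n$, and fix $Z'$ and $V$. The set $P=P(Z',V\cap\{|g_0|<r-\eps\},r)$ is reachable. For $a\in P$ and $g\in Z\setminus O$ we have $|g(a)|\le|g_0(a)|+\eps<r$. So the compact set $Z_a=\{g\in Z\mid|g(a)|\ge r\}$ lies in $O$. Apply Step 2 with $\cF=\cF_n$, $P_a=P_n(Z'\cup Z_a,V)$ and $\mu=1/(n+1)$. Every resulting point $a''=\mu a+(1-\mu)a'$ lies in $P(Z',V,r)$ and satisfies
\[
|g(a'')|\le\mu+(1-\mu)r\quad(g\in Z_a),\qquad|g(a'')|\le\mu r+(1-\mu)(r+1/n)\quad(g\in Z\setminus Z_a).
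\]
Both bounds are at most $r+1/(n+1)$. Thus $P_{n+1}(Z',V)$ is reachable.

In particular, $P(Z,V,r+1/n)$ is reachable for all $n$ and all $r>\eps$. Hence $O\cup G$ is good, contradicting maximality.
\end{proof}

\paragraph{End of the proof.}
We construct $f_1,f_2,\ldots\in B^*$ such that $(F_k,k-\frac12)$ is not controlled, where $F_k=f_1+\dots+f_k$. For $k=0$, the pair $(0,-\frac12)$ is not controlled, since an admissible mapping exists and $sw>0$.

Suppose that $(F_k,k-\frac12)$ is not controlled, as witnessed by $\Phi$, $w$, $x$ and $\delta$. By Lemma \ref{l:D} there is $h\in L$ with $\|h-x\|\le1-s+\delta$. The vector $u_k=(\Phi(h)-\Phi(o))/(sw)$ then satisfies $\|u_k\|\le1$ and $F_k(u_k)>k-\frac12$. Therefore
\begin{equation}\label{e:J1}
f_i(u_k)>1/2\quad\text{for }1\le i\le k .
\end{equation}
By \eqref{e:adm}, $u_k\in\spn(K_{l_k}-K_{l_k})$ for some $l_k\in I$. Proposition \ref{p:step} now gives $f_{k+1}\in B^*$ such that $(F_{k+1},k+\frac12)$ is not controlled and
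\begin{equation}\label{e:J2}
|f_{k+1}(u_j)|\le1/4\quad\text{for all }j\le k\text{ with }l_j=l_k .
\end{equation}

We finish with the double limit argument of James \cite{Jam}. Let $S$ be an infinite set on which $l_k$ is constant. Let $u$ and $g$ be weak cluster points of $(u_k)_{k\in S}$ and $(f_{k+1})_{k\in S}$. By \eqref{e:J1}, $f_i(u)\ge1/2$ for all $i$, so $g(u)\ge1/2$. By \eqref{e:J2}, $|g(u_j)|\le1/4$ for all $j\in S$, so $|g(u)|\le1/4$. This contradiction proves Theorem \ref{t:fpt}.\qed

\section{Exact asymptotic behaviour of Picard iterations}\label{s:picard}

Define $\omega(m,n)\in[0,1]$ for $m,n\ge0$ by $\omega(n,n)=0$, by $\omega(0,n)=\omega(n,0)=1$ for $n\ge1$, and by
\begin{equation}\label{e:rec}
\omega(m,n)=(1-2q)\,\omega(m-1,n-1)+q\,\omega(m-1,n)+q\,\omega(m,n-1)
\end{equation}
for distinct $m,n\ge1$. Put $c_n=\omega(n,n+1)$. Recursions of this kind go back to Crandall and Liggett \cite{CL} for resolvents, and to Baillon and Bruck \cite{BB} for averaged mappings. The hypergeometric integral below also arises in the analysis of the latter \cite{BB,CSV}.

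\begin{theorem}\label{t:upper}
Let $C$ be a subset of a $W$-hyperbolic space, $T:C\to C$ be $\lambda$-firmly nonexpansive, and $x\in C$. If $M,r\ge0$ and $d(x,T^kx)\le M+kr$ for all $k\ge1$, then
\[
d(T^mx,T^nx)\le M\omega(m,n)+(n-m)r\quad\text{for all }m\le n .
\]
In particular, for every $y\in C$,
\begin{equation}\label{e:main}
d(T^mx,T^nx)\le(n-m)\,d(y,Ty)+2\omega(m,n)\,d(x,y).
\end{equation}
For $n\ge1$,
\begin{equation}\label{e:cn-formula}
c_n=\frac{2(1-q)}{\pi}\int_{-1}^1\big(1-4q(1-q)v^2\big)^{n-1}\sqrt{1-v^2}\,dv\le\sqrt{\frac{1-q}{\pi qn}} .
\end{equation}
The ratio of the two sides of this inequality tends to $1$. If $\lambda\ge1/2$, then $c_n=\binom{2n}{n}4^{-n}$.
\end{theorem}

\begin{theorem}\label{t:sharp}
Let $\lambda\in(0,1)$, $b>0$ and $r\ge0$. There are a Banach space $E$, a $\lambda$-firmly nonexpansive $T:E\to E$ and $x,y\in E$, with $\|x-y\|=b$ and $\|y-Ty\|=r$, such that \eqref{e:main} is an equality for all $m\le n$. If $r=0$, we may require $T(E)\subseteq B(y,b)$. If $\lambda\ge1/2$, we may require $T$ to be firmly nonexpansive.
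\end{theorem}

We draw two consequences first. Let $T$ be as in Theorem \ref{t:upper}, and let $r_C(T)=\inf_{y\in C}d(y,Ty)$. The first is a quantitative form of \cite[Theorem 5.1]{ALL}.

\begin{corollary}
For all $x,y\in C$ and $n,k\ge1$,
\[
r_C(T)\le\frac{d(T^nx,T^{n+k}x)}{k}\le d(y,Ty)+2c_n\,d(x,y).
\]
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{e:main} and $d(T^nx,T^{n+k}x)\le kd(T^nx,T^{n+1}x)$. For the lower bound, let $z=T^nx$ and $r=d(z,T^kz)/k$. Then $d(z,T^jz)\le M+jr$ for all $j$, where $M=\max_{i<k}d(z,T^iz)$. Hence $r_C(T)\le d(T^jz,T^{j+1}z)\le Mc_j+r\to r$.
\end{proof}

As in \cite{ALL}, $T$ {\em has approximate fixed points in a $b$-neighborhood of} $x$ if $d(y,Ty)$ has infimum $0$ over $y\in C\cap B(x,b)$.

\begin{corollary}\label{c:rate}
If $T$ has approximate fixed points in a $b$-neighborhood of $x$, then $d(T^nx,T^{n+1}x)\le2bc_n$. Hence
\[
d(T^nx,T^{n+1}x)\le\eps\quad\text{for all }n\ge\frac{4(1-q)b^2}{\pi q\,\eps^2}.
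\]
If $C$ is bounded, then $d(T^nx,T^{n+1}x)\le c_n\diam C$. Both bounds $2bc_n$ and $c_n\diam C$ are attained, for all $n$ at once, by a selfmapping of a closed ball in a Banach space.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{t:upper} uses only nonexpansiveness and \eqref{e:basic}, for some $q\in(0,1/2]$. Axiom (W1) alone gives \eqref{e:basic} with $q=\lambda/(1+\lambda)$, by \cite[Section 5]{ALL}. So in the more general setting of Nicolae \cite{Nic}, her exponential estimate can be replaced by $d(T^nx,T^{n+1}x)\le d(y,Ty)+2d(x,y)/\sqrt{\pi\lambda n}$.
\end{remark}

\subsection{Proof of Theorem \ref{t:upper}}

Induction on $m+n$ gives the following comparison principle. Suppose that $\varphi(m,n)$, $0\le m\le n$, satisfies \eqref{e:rec} with ``$\le$'' for $1\le m<n$, and that $\varphi\le0$ when $m=0$ or $m=n$. Then $\varphi\le0$ everywhere.

The function $n-m$ satisfies \eqref{e:rec}. By Lemma \ref{l:basic}, the principle therefore applies to
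\[
\varphi(m,n)=d(T^mx,T^nx)-M\omega(m,n)-(n-m)r .
\]
This proves the first assertion. Since $d(x,T^kx)\le2d(x,y)+kd(y,Ty)$, we obtain \eqref{e:main}.

To compute $c_n$, put $a=1-2q$ and $\psi(t)=(1+iat)/(1-it)$ for real $t$. Then $|\psi|^2=a+q(\psi+\overline\psi)$. Multiplying this identity by $\psi^{n-1}\overline\psi^{\,m-1}$, we see that
\[
\Omega(m,n)=\frac1\pi\int_\R\frac{\Ima\big(\psi^n\overline\psi^{\,m}\big)}{t(1+a^2t^2)}\,dt
\]
satisfies \eqref{e:rec}. Clearly $\Omega(n,n)=0$. For $n\ge1$, the rational function
\[
\frac{\psi(t)^n}{1+a^2t^2}=\frac{(1+iat)^{n-1}}{(1-it)^n(1-iat)}
\]
has no pole in the closed upper half-plane, vanishes at infinity and equals $1$ at $0$. By Cauchy's theorem, the principal value of its integral against $dt/t$ is $\pi i$. So $\Omega(0,n)=1$, and $\Omega(m,n)=\omega(m,n)$ for all $m\le n$. As $\Ima\psi=(1+a)t/(1+t^2)$, we get
\[
c_n=\frac{1+a}\pi\int_\R\frac{(1+a^2t^2)^{n-1}}{(1+t^2)^{n+1}}\,dt .
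\]
The substitution $v=t/\sqrt{1+t^2}$ gives the integral in \eqref{e:cn-formula}.

Now bound $1-v^2$ by $1-4q(1-q)v^2$, rescale $v$ and enlarge the interval of integration:
\[
c_n\le\sqrt{\frac{1-q}q}\cdot\frac1\pi\int_{-1}^1(1-v^2)^{n-1/2}\,dv=\sqrt{\frac{1-q}q}\,\binom{2n}n4^{-n}\le\sqrt{\frac{1-q}{\pi qn}} .
\]
The first inequality is an equality for $q=1/2$. Laplace's method applied to \eqref{e:cn-formula} gives the asymptotic statement.\qed

\subsection{Proof of Theorem \ref{t:sharp}}

We realize the recursive bounds as actual distances by optimal transport, as Bravo and Cominetti \cite{BC} did for averaged mappings.

\begin{lemma}\label{l:metric}
$\omega$ satisfies the triangle inequality, and $\omega(m+1,n+1)\le\omega(m,n)$.
\end{lemma}
\begin{proof}
The second claim follows from the comparison principle, applied to the difference of the two sides. For the first, let $\Delta(l,m,n)=\omega(l,m)+\omega(m,n)-\omega(l,n)$. This is nonnegative if two indices coincide or one of them is $0$. Otherwise \eqref{e:rec} gives
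\begin{align*}
(1+q)\Delta(l,m,n)={}&(1-2q)\Delta(l-1,m-1,n-1)\\
&+q\big(\Delta(l-1,m,n)+\Delta(l,m-1,n)+\Delta(l,m,n-1)\big),
\end{align*}
and we conclude by induction on $l+m+n$.
\end{proof}

On a set $Y$ of symbols $x_n,y_n$, $n\ge0$, define
\[
d(x_m,x_n)=r|m-n|+2b\,\omega(m,n),\qquad d(x_m,y_n)=r|m-n|+b,\qquad d(y_m,y_n)=r|m-n| .
\]
By Lemma \ref{l:metric} and $\omega\le1$, this is a pseudometric, and the shift $\sigma x_n=x_{n+1}$, $\sigma y_n=y_{n+1}$ is nonexpansive. The shift also satisfies \eqref{e:basic}, by \eqref{e:rec} and the convexity of the absolute value.

Let $\Lambda$ be the set of $1$-Lipschitz real functions on $Y$ that vanish at $y_0$, and let $E=\ell^\infty(\Lambda)$. Identify $z\in Y$ with $(f(z))_{f\in\Lambda}$. This preserves distances. Put $\bar z=(1-\lambda)z+\lambda\sigma z$. By Kantorovich duality for finitely supported measures, $\|\bar z-\bar z'\|$ is the least cost of transporting $(1-\lambda)\delta_z+\lambda\delta_{\sigma z}$ to $(1-\lambda)\delta_{z'}+\lambda\delta_{\sigma z'}$. That is, it is the minimum over $0\le\tau\le\min\{\lambda,1-\lambda\}$ of
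\[
(1-\lambda-\tau)\,d(z,z')+\tau\big(d(\sigma z,z')+d(z,\sigma z')\big)+(\lambda-\tau)\,d(\sigma z,\sigma z').
\]
This affine function of $\tau$ is at least $d(\sigma z,\sigma z')$ at both endpoints: at the left one by nonexpansiveness, and at the right one by \eqref{e:basic}.

Hence $\bar z\mapsto\sigma z$ is well defined and nonexpansive. Extending each coordinate, we obtain a nonexpansive $S:E\to E$. If $r=0$, we truncate the coordinates to $[-b,b]$. The mapping $T$ of Lemma \ref{l:implicit} agrees with $\sigma$ on $Y$, by uniqueness. So $x=x_0$ and $y=y_0$ are as required.

For $\lambda\ge1/2$, the objects $Y$ and $E$ do not depend on $\lambda$. Let $T_j$ be the mappings constructed for a sequence $\lambda_j\to1$. The function $t\mapsto\|(1-t)(z-z')+t(T_jz-T_jz')\|$ is convex, so $T_j$ is $\lambda$-firmly nonexpansive for every $\lambda\le\lambda_j$. The $T_j$ are nonexpansive and agree on $Y$. Thus $(z_j)\mapsto(T_jz_j)$ is a firmly nonexpansive selfmapping of $\wt E$ with the same orbits on $Y$.\qed

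\begin{remark}
The bound $2bc_n$ cannot be lowered over the class of uniformly convex Banach spaces, and hence over Busemann or $UCW$-hyperbolic spaces. Indeed, fix $n$ and $r=0$. Finitely many coordinates witness the inequalities needed for $x_0,\dots,x_{n+1},y_0$, so the construction can be made in $\ell_\infty^N$. The mapping $N^{-1/k}S$ is nonexpansive on $\ell_k^N$. Apply Lemma \ref{l:implicit} to it and let $k\to\infty$.

We do not determine the best bound for a prescribed modulus $\eta$. For some moduli, such as the linear one of $\R$-trees, the rate of \cite[Remark 7.2]{ALL} is better than quadratic.
\end{remark}

\section{The exact rate in CAT(0) spaces}\label{s:cat}

\begin{theorem}\label{t:cat}
Let $C$ be a subset of a CAT(0) space and $T:C\to C$ be $\lambda$-firmly nonexpansive, with approximate fixed points in a $b$-neighborhood of $x\in C$. Then for all $n\ge0$,
\[
d(T^nx,T^{n+1}x)^2\le\frac{\rho^n(1-\rho)}{\lambda}\,b^2,\qquad\text{where }\rho=\max\left\{\frac n{n+1},\Big(\frac{1-\lambda}{1+\lambda}\Big)^2\right\}.
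\]
For each $n$, $\lambda$ and $b$, equality holds for a linear mapping of the Euclidean plane.
\end{theorem}

Since $\rho^n(1-\rho)\le1/(en)$ for $n\ge1$, we obtain the following improvement of \cite[Corollary 7.4]{ALL}.

\begin{corollary}
Under these hypotheses, $d(T^nx,T^{n+1}x)\le\eps$ for all $n\ge b^2/(e\lambda\eps^2)$. The constant $1/e$ is best possible.
\end{corollary}

For firmly nonexpansive $T$ we may let $\lambda\to1$. The bound becomes $b^2n^n/(n+1)^{n+1}$, which is the Hilbert space bound of Gu and Yang \cite{GY}. For Hilbert spaces and $\lambda<1$, compare Lieder \cite{Lie}.

\subsection{Proof of Theorem \ref{t:cat}}

Put $\delta=1-\rho$, $x_k=T^kx$, $u_k=(1-\lambda)x_k\oplus\lambda x_{k+1}$ and $\sigma_k=\lambda d(x_k,x_{k+1})^2$. Choose $y_j\in C\cap B(x,b)$ with $d(y_j,Ty_j)\to0$, such that the limits
\[
R_k=\lim_jd(x_k,y_j)^2,\qquad U_k=\lim_jd(u_k,y_j)^2
\]
exist for all $k$. Then $R_0\le b^2$. Let $g_k=R_k-R_{k+1}-\sigma_k$. The definition of $\lambda$-firm nonexpansiveness and \eqref{e:cn} give
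\begin{equation}\label{e:U}
R_{k+1}\le U_k\le R_{k+1}+(1-\lambda)g_k=R_k-\sigma_k-\lambda g_k .
\end{equation}
In particular $g_k\ge0$.

For $k\ge1$ we also have $d(x_k,x_{k+1})\le d(u_{k-1},u_k)$. Apply \eqref{e:quad} to $u_k,u_{k-1}$ with weights $1-\lambda,\lambda\rho$, and to $x_k,y_j$ with weights $\rho,(1-\lambda)\delta$. Letting $j\to\infty$ and dividing by $1-\lambda$, we find
\[
\rho\sigma_k+\rho\delta R_k\le\lambda\rho\sigma_k+(1-\lambda)\rho^2\sigma_{k-1}+(1-\lambda)\delta U_k+\lambda\rho\delta U_{k-1}.
\]
Insert $U_k\le R_k-\sigma_k-\lambda g_k$ and $U_{k-1}\le R_k+(1-\lambda)g_{k-1}$ from \eqref{e:U}, and divide by $1-\lambda$ again:
\[
\sigma_k+\lambda\delta g_k\le\rho^2\sigma_{k-1}+\lambda\rho\delta g_{k-1}+\delta^2R_k .
\]
Eliminating $\sigma_k$ and $\sigma_{k-1}$, this becomes
\[
R_{k+1}-2\rho R_k+\rho^2R_{k-1}\ge\rho(\rho-\lambda\delta)g_{k-1}-(1-\lambda\delta)g_k .
\]
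Multiply by $k\rho^{n-k}$ and sum over $k=1,\dots,n$. The left side telescopes, and we obtain
\[
\rho^{n+1}R_0-(n+1)\rho R_n+nR_{n+1}\ge\sum_{k=0}^{n-1}\big(\rho-(k+\lambda)\delta\big)\rho^{n-k}g_k-n(1-\lambda\delta)g_n\ge-ng_n,
\]
because $\rho\ge n\delta$. Therefore
\begin{equation}\label{e:last}
\rho^{n+1}R_0\ge\big((n+1)\rho-n\big)R_n+n\sigma_n .
\end{equation}

If $\rho=n/(n+1)$,the right side of \eqref{e:last} equals $\rho\sigma_n/\delta$. Otherwise $\delta=4\lambda/(1+\lambda)^2$. With $\ell=d(x_n,x_{n+1})$, the triangle inequality and $g_n\ge0$ give
\[
(\ell-\sqrt{R_n})^2\le R_{n+1}\le R_n-\lambda\ell^2 .
\]
Hence $(1+\lambda)\ell\le2\sqrt{R_n}$, that is, $\sigma_n\le\delta R_n$. The right side of \eqref{e:last} is then again at least $\rho\sigma_n/\delta$. In both cases $\sigma_n\le\rho^n\delta b^2$, which is the asserted bound.

For sharpness, the inequality $\sqrt\rho\ge(1-\lambda)/(1+\lambda)$ implies $(1-\sqrt\rho)^2\le\delta/\lambda\le(1+\sqrt\rho)^2$. So there is a complex number $\zeta$ with $|\zeta|^2=\rho$ and $|1-\zeta|^2=\delta/\lambda$. Then
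\[
|1-\lambda+\lambda\zeta|^2=1-\lambda+\lambda\rho-(1-\lambda)\delta=|\zeta|^2 .
\]
Thus $Tz=\zeta z$ is $\lambda$-firmly nonexpansive and fixes $0$. For $|x|=b$ it satisfies $|T^nx-T^{n+1}x|^2=\rho^n\delta b^2/\lambda$.\qed

\end{document}
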